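\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\N{\mathbb N}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ve{\varepsilon}

\begin{document}

\title[Dephasing in the Benjamin--Ono equation]{The Benjamin--Ono equation:
quasi-periodic data, dephasing and the failure of almost periodicity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analogue of Deift's conjecture for the Benjamin--Ono equation is
disproved. For every smooth profile with isolated critical points and
Baire-generic frequencies, in particular for the datum
$\cos\omega_1x+\cos\omega_2x$, the solution is shown not to be almost periodic
in time. The same is proved for every Liouville frequency and generic smooth
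profiles, and for every non-resonant frequency and generic data analytic
in $x$.
\end{abstract}

\maketitle

\section{Introduction}

Long internal waves in a deep stratified fluid are described by the equation
of Benjamin \cite{Be} and Ono \cite{O}
\begin{equation}\label{BO}
\partial_tu=\partial_x(|D|u-u^2),\qquad D=-i\partial_x,
\end{equation}
for a real function $u(t,x)$. The equation is completely integrable. When the
initial wave is periodic, G\'erard and Kappeler \cite{GK} showed that the
motion is a linear flow on a torus, usually of infinite dimension, and so is
almost periodic in time.

A superposition of wave trains need not have a common period. It is natural
then to take \emph{quasi-periodic} data
\begin{equation}\label{data}
u_0(x)=V(\omega x),
\end{equation}
where the \emph{profile} $V$ is a real function on the torus $\T^\nu$,
$\nu\ge2$, and the \emph{frequency} $\omega\in\R^\nu$ is \emph{non-resonant}:
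$\omega\cdot n\ne0$ for all non-zero $n\in\Z^\nu$. For the Korteweg--de Vries
equation, Deift \cite{D1}, \cite{D2} conjectured that data which are almost
periodic in space give global solutions which are almost periodic in time. The
same question arises for \eqref{BO}. Global existence has recently been proved
by Wang \cite{W}. Almost periodicity in time has, as far as we know, remained
open.

We show here that the answer is negative. The solution fails to be almost
periodic in time:
\begin{itemize}
\item for \emph{every} smooth profile whose global maxima are isolated critical
points, and a dense $G_\delta$ set of frequencies (Theorem \ref{profile}); this
covers $a\cos\omega_1x+b\cos\omega_2x$ for any $a,b\ne0$, however small;
\item for \emph{every} non-resonant frequency, and a dense $G_\delta$ set in a
space of continuous profiles for which $u_0$ is analytic
(Theorem \ref{anyfreq});
\item for \emph{every} Liouville frequency, and a dense $G_\delta$ set of
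profiles in $C^\infty(\T^\nu)$ (Theorem \ref{liouville}).
\end{itemize}
In each case the solution conserves its mean square and yet, along a sequence
of times, the amplitude of every non-constant spatial Fourier mode tends to
zero. None of these amplitudes is an almost periodic function of time, unless
it vanishes identically.

The main result is the first. There we are not free to perturb the profile, so
we have to prove a non-degeneracy property for all the time frequencies of a
given family of periodic solutions. This is done in \S\ref{three}, by analytic
continuation to the limit of zero dispersion. The other two results are proved
in \S\ref{four}.

\section{Quasi-periodic solutions and their Fourier coefficients}\label{two}

Let $\T=\R/2\pi\Z$. All tori carry normalized Lebesgue measure, and
$\|\cdot\|$ and $\la\cdot,\cdot\ra$ denote the norm and inner product of $L^2$.
Write $C_b^\infty$ for the Fr\'echet space of real functions on $\R$ having
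bounded derivatives of all orders $k\ge0$. For any $\omega\in\R^\nu$, resonant
or not, set $\partial_\omega=\omega\cdot\nabla$ and
$D_\omega=-i\partial_\omega$, and consider on $\T^\nu$ the problem
\begin{equation}\label{torus}
\partial_tU=\partial_\omega(|D_\omega|U-U^2),\qquad U(0)=V.
\end{equation}
A function $U$, smooth in space, satisfies this equation if and only if
$U(t,y+\omega x)$ satisfies \eqref{BO} for every $y\in\T^\nu$. The mean of
$U(t)$ and the norm $\|U(t)\|$ are then constant.

We review the earlier work. For the Korteweg--de Vries equation, almost
periodicity in time was proved for periodic data by McKean and Trubowitz
\cite{MT}, and for small analytic quasi-periodic data with Diophantine
frequency by Binder, Damanik, Goldstein and Luki\'c \cite{BDGL}. Chapouto,
Killip and Vi\c san \cite{CKV} disproved Deift's conjecture for rough almost
periodic data. The preprint \cite{LP} disproves it for smooth limit-periodic
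data, and does the same for the defocusing cubic Schr\"odinger equation. These
are the closest results to ours. For \eqref{BO}, local solutions with
quasi-periodic or bounded data were constructed by Aitzhan and Ambrose
\cite{AA}, Papenburg \cite{P} and Zhao \cite{Z}, and global solutions by Wang
\cite{W}.

We shall use two results from \cite{W}, and the explicit formula of G\'erard
\cite{G}.
\begin{itemize}
\item[(W1)] Equation \eqref{BO} is globally well-posed in $C_b^\infty$: each
$u_0\in C_b^\infty$ has a unique solution $u\in C(\R,C_b^\infty)$, and $u(t)$
depends continuously on $u_0$. (For continuous dependence see also \cite{Z}.)
\item[(W2)] For every integer $s>\nu/2+10$, every real $V\in H^s(\T^\nu)$ and
every frequency $\omega$, resonant or not, \eqref{torus} has a unique global
solution in $H^s(\T^\nu)$, and $U(t)$ depends continuously on $(V,\omega)$.
\item[(G)] Let $L^2_+\subseteq L^2(\T)$ be the closed span of $e^{ikx}$,
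$k\ge0$, let $\Pi$ be the orthogonal projection onto $L^2_+$, and define on
$L^2_+$ the operators $T_bf=\Pi(bf)$ and $Sf=e^{ix}f$. If
$v\in C(\R,H^2(\T))$ is a real solution of \eqref{BO} starting from $v_0$, then
$$
\hat v(t,k)=e^{ikt}\big\la(e^{2it(D-T_{v_0})}S^*)^k\,\Pi v_0,1\big\ra,
\qquad k\ge0.
$$
\end{itemize}

Suppose that $\omega$ is non-resonant and that $u_0$ is a limit in $C_b^\infty$
of functions of the form \eqref{data} with $V$ smooth. All the data we consider
are of this type. Set
$$
c_n(t)=\lim_{X\to\infty}\frac1{2X}\int_{-X}^Xu(t,x)e^{-i(\omega\cdot n)x}\,dx,
\qquad n\in\Z^\nu.
$$
When $V$ is smooth, $u(t,x)=U(t,\omega x)$ and $c_n(t)=\hat U(t,n)$. By (W1) it
follows in general that $u(t)$ is a uniform limit of trigonometric polynomials
with frequencies in $\omega\cdot\Z^\nu$, and that its mean $c_0(t)$ and its
mean square $\sum_n|c_n(t)|^2$ are constant. Define
\begin{equation}\label{Delta}
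\Delta_N(T)=\frac1T\int_0^T\sum_{0<|n|\le N}|c_n(t)|^2\,dt.
\end{equation}
For a solution of \eqref{torus} with resonant frequency we use the same
notation, with $\hat U(t,n)$ in place of $c_n(t)$. By (W1), (W2) and dominated
convergence, $\Delta_N(T)$ is a continuous function of $u_0$, for fixed
$\omega$, and also of $(V,\omega)\in C^\infty(\T^\nu)\times\R^\nu$. So
\begin{equation}\label{open}
\Delta_N(T)<1/N\quad\text{for some }T>N
\end{equation}
is an open condition. We say that $u$ \emph{dephases} if \eqref{open} holds for
all $N\in\N$.

\begin{proposition}\label{conseq}
Suppose that $u$ dephases and that $u_0$ is not constant. Then
\begin{itemize}
\item[(i)] for $n\ne0$, the function $c_n$ is not almost periodic, unless it
vanishes identically;
\item[(ii)] there are times $t_N\to\infty$ such that $c_n(t_N)\to0$ for all
$n\ne0$, and $\sum_n|n|^{2s}|c_n(t_N)|^2\to\infty$ for all $s>0$;
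\item[(iii)] the map $t\mapsto u(t)$ is not almost periodic, either for the
uniform norm or for the mean square norm on $\R$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $T_N>N$ with $\Delta_N(T_N)<1/N$. An almost periodic function has a mean
square, which is positive unless the function is zero. This gives (i). Next,
choose $t_N\in[T_N/2,T_N]$ with $\sum_{0<|n|\le N}|c_n(t_N)|^2<2/N$. Since
$\sum_{n\ne0}|c_n(t)|^2$ is a positive constant, we obtain (ii). We see also
that no subsequence of $u(t_N)$ is Cauchy in mean square, and hence none
converges uniformly. An almost periodic map has totally bounded range, so (iii)
follows.
\end{proof}

Call a frequency \emph{periodic} if it has the form $\omega=\kappa r$, with
$\kappa>0$ and $r\in\Z^\nu\setminus\{0\}$. Such frequencies are dense in
$\R^\nu$. For a periodic frequency and a smooth profile, set
$$
V_y(x)=V(y+rx),\qquad A=A(\kappa,y)=\kappa D-T_{V_y},\qquad
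U_k(t,y)=\sum_{r\cdot n=k}\hat U(t,n)e^{in\cdot y}.
$$
Thus $U(t,y+rx)=\sum_kU_k(t,y)e^{ikx}$. For each $y$, the function
$\kappa^{-1}U(\kappa^{-2}t,y+rx)$ is a $2\pi$-periodic solution of \eqref{BO},
so by (G)
\begin{equation}\label{formula}
U_k(t,y)=e^{ik\kappa^2t}\big\la(e^{2i\kappa tA}S^*)^k\,\Pi V_y,1\big\ra,
\qquad k\ge0.
\end{equation}

\section{Dephasing for a given profile}\label{three}

\begin{theorem}\label{profile}
Let $\nu\ge2$ and let $V\in C^\infty(\T^\nu)$ be real. Assume that every point
where $V$ attains its maximum is an isolated critical point. Then there is a
dense $G_\delta$ set of non-resonant $\omega\in\R^\nu$ for which the solution
of \eqref{BO} starting from $V(\omega x)$ dephases. In particular, this
solution is not almost periodic in time.
\end{theorem}

The idea is as follows. For a periodic frequency, the torus splits into closed
orbits, each carrying its own periodic solution of \eqref{BO}. Each of these
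solutions is almost periodic in time, but if the time frequencies vary from
orbit to orbit, then averages over the torus decay. By \eqref{formula}, the
time frequencies are given by finite sums of eigenvalues of $A(\kappa,y)$. We
cannot compute these sums. However they are analytic in $\kappa$, and as
$\kappa\to0$ they detect the maximum of $V$ on the orbit.

The hypothesis implies that the set $\Sigma$ where $V$ attains its maximum is
finite and that, for some $\delta>0$, the only critical points in the open set
$$
O=\{y:V(y)>\max V-\delta\}
$$
are those of $\Sigma$. Call $r\in\Z^\nu\setminus\{0\}$ \emph{admissible} if
every orbit $y+r\R$ meets $O$. We shall prove in Proposition \ref{mixing} that,
for admissible $r$ and almost all $\kappa>0$, the solution of \eqref{torus}
with $\omega=\kappa r$ satisfies
\begin{equation}\label{decay}
\lim_{T\to\infty}\frac1T\int_0^T|\hat U(t,n)|^2\,dt=0
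\qquad\text{whenever }r\cdot n\ne0.
\end{equation}
We first deduce the theorem from this.

\begin{proof}[Proof of Theorem \ref{profile}]
Let $\Omega_N$ be the open set of frequencies for which \eqref{open} holds. Fix
a non-resonant $\omega_0$. Every line $y+\omega_0\R$ is dense in $\T^\nu$, so
by compactness there are $x_1,\dots,x_p\in\R$ such that
$$
\min_y\max_iV(y+\omega x_i)>\max V-\delta
$$
for $\omega=\omega_0$. On every sufficiently small ball about $\omega_0$ this
inequality remains true, and moreover $\omega\cdot n\ne0$ for $0<|n|\le N$.
Such a ball contains a periodic frequency $\kappa r$, and then $r$ is
admissible. By a small change in $\kappa$ we can arrange that \eqref{decay}
holds, so that $\kappa r\in\Omega_N$. The non-resonant frequencies form a dense
$G_\delta$ set. Hence each $\Omega_N$ is dense, and the result follows from
Baire's theorem and Proposition \ref{conseq}.
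\end{proof}

For the rest of this section $r$ is admissible, and we set
$$
M(y)=\max_{x\in\T}V(y+rx).
$$

\begin{proposition}\label{atoms}
Every level set of $M$ has measure zero.
\end{proposition}

\begin{proof}
The function $M$ is Lipschitz. So, at almost every point $y$ of a given level
set, $M$ is differentiable and $\nabla M(y)=0$. Take such a point and choose
$x$ with $V(y+rx)=M(y)$. The function $M-V(\cdot+rx)$ is non-negative and
vanishes at $y$, so $\nabla V(y+rx)=\nabla M(y)=0$. Since $r$ is admissible,
$y+rx\in O$, and hence $y+rx\in\Sigma$. Thus $y$ lies in $\Sigma+r\R$. This is
a finite union of closed curves, which has measure zero because $\nu\ge2$.
\end{proof}

The operator $A(\kappa,y)$ on $L^2_+$ is self-adjoint and bounded below, and it
has compact resolvent. Denote its eigenvalues, counted with multiplicity, by
$\mu_0(\kappa,y)\le\mu_1(\kappa,y)\le\cdots$. They are continuous in
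$(\kappa,y)$.

\begin{proposition}\label{eigen}
For all $j$ and $y$, the eigenvalue $\mu_j(\kappa,y)$ is simple, it is a real
analytic function of $\kappa\in(0,\infty)$, and
$$
\mu_j(\kappa,y)\to-M(y)\quad\text{as }\kappa\to0.
$$
\end{proposition}

\begin{proof}
Simplicity is proved in \cite{GK}; we recall the argument. We have
$S^*AS=A+\kappa$, and $S$ is an isometry whose range has codimension one. So
the min--max principle gives $\mu_j+\kappa\le\mu_{j+1}$. Now
$\kappa^{-1}A=D-\kappa^{-1}T_{V_y}$ is a bounded perturbation of $D$ depending
analytically on $\kappa$, so its simple eigenvalues are analytic; see
\cite{K}, Chapter VII.

Since $D\ge0$ on $L^2_+$, we have $\mu_j\ge-M(y)$. Given $\ve>0$, take $j+1$
orthonormal functions in $L^2(\T)$ supported where $V_y>M(y)-\ve$. Approximate
them by trigonometric polynomials and multiply these by a common high power of
$e^{ix}$. We obtain a space $F\subseteq L^2_+$ of trigonometric polynomials, of
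dimension $j+1$, such that
$$
\la V_yf,f\ra\ge(M(y)-2\ve)\|f\|^2\quad\text{for all }f\in F.
$$
The operator $D$ is bounded on $F$, so the min--max principle gives
$\mu_j\le C\kappa-M(y)+2\ve$, with $C$ independent of $\kappa$. Let
$\kappa\to0$ and then $\ve\to0$.
\end{proof}

\begin{proposition}\label{mixing}
For almost all $\kappa>0$, the solution of \eqref{torus} with $\omega=\kappa r$
satisfies \eqref{decay}.
\end{proposition}

\begin{proof}
For $k\ge1$ and a sequence $J=(j_1,\dots,j_k)$ of non-negative integers, set
$$
\Lambda_J(\kappa,y)=\mu_{j_1}(\kappa,y)+\dots+\mu_{j_k}(\kappa,y).
$$
By Proposition \ref{eigen}, the difference
$\Lambda_J(\kappa,y)-\Lambda_J(\kappa,y')$ is analytic in $\kappa$ and tends to
$k(M(y')-M(y))$ as $\kappa\to0$. By Proposition \ref{atoms}, this limit is
non-zero for almost all $(y,y')$, and then the difference vanishes for at most
countably many $\kappa$. There are countably many $J$. So, by Fubini's theorem,
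almost every $\kappa$ has the property that
\begin{equation}\label{distinct}
\Lambda_J(\kappa,y)\ne\Lambda_J(\kappa,y')
\quad\text{for all $J$ and almost all }(y,y').
\end{equation}
Fix such a $\kappa$ and drop it from the notation.

Since $U$ is real, we may suppose that $k=r\cdot n\ge1$. Let $\pi_j$ be the
eigenprojection of $A$ for $\mu_j$, which is continuous in $y$. Set
$E_L=\pi_0+\dots+\pi_L$ and $B_t=e^{2i\kappa tA}S^*$, and truncate
\eqref{formula} by defining
\begin{align*}
U_k^L(t,y)&=e^{ik\kappa^2t}\big\la(E_LB_t)^k\,\Pi V_y,1\big\ra\\
&=e^{ik\kappa^2t}\sum_{J\in\{0,\dots,L\}^k}a_J(y)e^{2i\kappa t\Lambda_J(y)},
\end{align*}
where $a_J(y)=\la\pi_{j_k}S^*\cdots\pi_{j_1}S^*\Pi V_y,1\ra$ is continuous.

We check that the truncation error is small uniformly in time. Since $E_L$ and
$B_t$ are contractions and
$$
(E_LB_t)^k-B_t^k=\sum_{l=1}^k(E_LB_t)^{k-l}(E_L-I)B_t^l,
$$
we have
\begin{equation}\label{trunc}
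\sup_t|U_k^L(t,y)-U_k(t,y)|\le\sum_{l=1}^k\sup_t\|(I-E_L)B_t^l\,\Pi V_y\|.
\end{equation}
Fix $y$. As $A$ has an orthonormal basis of eigenvectors, the orbit of any
relatively compact set under the group $(e^{itA})_{t\in\R}$ is relatively
compact. By induction on $l$, the set $\{B_t^l\,\Pi V_y:t\in\R\}$ is relatively
compact. So the right side of \eqref{trunc} tends to $0$ as $L\to\infty$. It is
bounded by $k\|V\|_\infty$, so by dominated convergence
$$
\int_{\T^\nu}U_k^L(t,y)e^{-in\cdot y}\,dy\to
\int_{\T^\nu}U_k(t,y)e^{-in\cdot y}\,dy=\hat U(t,n),
$$
uniformly in $t$.

It is therefore enough to consider a single term $J$, and for this we use
Wiener's averaging argument. Set
\begin{equation}\label{h}
h(a)=\Big|\int_0^1e^{ia\theta}\,d\theta\Big|\le\min(1,2/|a|).
\end{equation}
On expanding the square and integrating in $t$, we find
\begin{multline*}
\frac1T\int_0^T\Big|\int_{\T^\nu}a_J(y)e^{-in\cdot y}
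e^{2i\kappa t\Lambda_J(y)}\,dy\Big|^2dt\\
\le\|a_J\|_\infty^2\int_{\T^\nu\times\T^\nu}
h\big(2\kappa T(\Lambda_J(y)-\Lambda_J(y'))\big)\,dy\,dy'.
\end{multline*}
By \eqref{distinct} and dominated convergence, this tends to $0$ as
$T\to\infty$.
\end{proof}

The proof of Theorem \ref{profile} is now complete. Some hypothesis on $V$ is
needed: if $V(y)$ is a function of $m\cdot y$ alone, for some $m\in\Z^\nu$,
then $u_0$ is periodic for every $\omega$, and the solution is almost periodic
in time by \cite{GK}.

The passage from periodic approximations to a generic mixing property is a
classical use of category, going back to Halmos \cite{H}; see also Simon
\cite{S}. The part of the argument which is specific to \eqref{BO} is the
proof of \eqref{distinct}.

\section{Dephasing for a given frequency}\label{four}

We now fix a non-resonant $\omega\in\R^\nu$, $\nu\ge2$, and vary the profile.
The mechanism in this section is Galilean invariance: if $u$ solves \eqref{BO},
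then so does $c+u(t,x-2ct)$ for every constant $c$. A long wave of small
amplitude acts locally as a constant, and so shifts different parts of the
solution by different amounts. To be precise, let $U$ solve \eqref{torus} with
some frequency $\omega'$, and let $c$ be a smooth real function on the torus
with $\partial_{\omega'}c=0$. Then, by applying the invariance on each line, we
see that the solution starting from $V+c$ is
\begin{equation}\label{galilei}
c(y)+U(t,y-2tc(y)\omega').
\end{equation}

Denote by $\mathcal A_\omega$ the Banach space of real functions $V$ on
$\T^\nu$ such that
$$
\|V\|_{\mathcal A_\omega}=\sum_ne^{|\omega\cdot n|}|\hat V(n)|<\infty.
$$
For such $V$, the datum $V(\omega x)$ is bounded and analytic in the strip
$|\operatorname{Im}x|<1$. The map $V\mapsto u_0$ is continuous into
$C_b^\infty$, and trigonometric polynomials are dense in $\mathcal A_\omega$.

\begin{theorem}\label{anyfreq}
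For every non-resonant $\omega$, there is a dense $G_\delta$ set of
$V\in\mathcal A_\omega$ for which the solution of \eqref{BO} starting from
$V(\omega x)$ dephases and is not almost periodic in time.
\end{theorem}

\begin{proof}
The non-constant profiles form a dense open set. So, by Baire's theorem and
Proposition \ref{conseq}, it suffices to show for each $N$ that \eqref{open}
holds on a dense set. Let $V$ be a trigonometric polynomial, let $U$ be the
corresponding solution of \eqref{torus}, and let $\ve>0$. Choose $m_l\in\Z^\nu$
such that $|m_l|\to\infty$ and $\eta_l=\omega\cdot m_l\to0$, and set
$$
V_l(y)=V(y)+\ve\cos(m_l\cdot y).
$$
Then $\|V_l-V\|_{\mathcal A_\omega}\le2\ve$ for large $l$.

Let $Z^\eta$ be the solution of \eqref{torus} on $\T^{\nu+1}$ with frequency
$(\omega,\eta)$ and profile $V(y)+\ve\cos\theta$. The solution of \eqref{BO}
starting from $V_l(\omega x)$ is $Z^{\eta_l}(t,\omega x,\eta_lx)$, and its
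coefficients are
$$
c_n^l(t)=\sum_{j\in\Z}\hat Z^{\eta_l}(t,n-jm_l,j).
$$
By (W2), the Fourier coefficients of $Z^{\eta_l}(t)$ converge in $\ell^1$ to
those of $Z^0(t)$. For $j\ne0$ we have $|n-jm_l|\ge|m_l|-|n|$. Hence
$c_n^l(t)\to\hat Z^0(t,n,0)$ as $l\to\infty$, and the convergence is bounded.
By \eqref{galilei},
$$
Z^0(t,y,\theta)=\ve\cos\theta+U(t,y-2t\ve\omega\cos\theta),
$$
so, for $n\ne0$,
$$
\hat Z^0(t,n,0)=\hat U(t,n)\int_\T e^{-2it\ve(\omega\cdot n)\cos\theta}\,d\theta.
$$
The first factor is bounded. The second is the Bessel function
$J_0(2t\ve\,\omega\cdot n)$, which tends to $0$ as $t\to\infty$. On choosing
first $T$ and then $l$ sufficiently large, we obtain \eqref{open} for $V_l$.
\end{proof}

The perturbations just used are not small in $C^1(\T^\nu)$. To make them small
in $C^\infty(\T^\nu)$ we must let $\ve$ decrease with $|m|$ and follow the
solution for a time much longer than $1/\ve$. Recall that a non-resonant
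$\omega$ is \emph{Liouville} if, for every $K$, there are infinitely many
$m\in\Z^\nu$ with $|\omega\cdot m|\le|m|^{-K}$. Otherwise it is
\emph{Diophantine}.

\begin{theorem}\label{liouville}
For every Liouville $\omega$, there is a dense $G_\delta$ set of real
$V\in C^\infty(\T^\nu)$ for which the solution of \eqref{BO} starting from
$V(\omega x)$ dephases and is not almost periodic in time.
\end{theorem}

We need a bound on the effect of a change of frequency which grows only
polynomially in time. Set $s=\nu+2$.

\begin{proposition}\label{stab}
Given $n\in\Z^\nu$ and $R<\infty$, there is a constant $C<\infty$ with the
following property. Let $V$ be smooth and real, with $\|V\|_{C^s}\le R$. Let
$U$ and $U'$ be the solutions of \eqref{torus} starting from $V$, with any
frequencies $\omega$ and $\omega'$ such that $|\omega|,|\omega'|\le R$ and
$(\omega\cdot n)(\omega'\cdot n)>0$. Then, for all $t\ge0$,
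$$
\big|\,|\hat U(t,n)|-|\hat U'(t,n)|\,\big|\le C(1+t)^{s+1}|\omega-\omega'|.
$$
\end{proposition}

\begin{proof}
By (W2) we may assume that both frequencies are periodic. Since the solutions
are real, we may also assume that $\omega\cdot n$ and $\omega'\cdot n$ are
positive.

We begin by rewriting \eqref{formula} as a unitary evolution on $L^2(\T^\nu)$
in which the period no longer appears. For $\sigma\ge0$, let $P_\sigma$ be the
orthogonal projection onto the modes $m$ with $\omega\cdot m>\sigma$. Fix $t$
and let $\psi$ solve
\begin{equation}\label{psi}
\partial_\sigma\psi=2it(D_\omega-P_\sigma VP_\sigma)\psi,\qquad\psi(0)=V.
\end{equation}
The operator in brackets is self-adjoint and piecewise constant in $\sigma$. It
is a bounded perturbation of $D_\omega$ on every Sobolev space, so
$\psi(\sigma)$ is smooth. We claim that
\begin{equation}\label{claim}
|\hat U(t,n)|=|\hat\psi(\sigma,n)|\quad\text{for all }\sigma\ge\omega\cdot n.
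\end{equation}

Write $\omega=\kappa r$ and $k=r\cdot n$. On $L^2(\T)$, let $Q_j$ be the
projection onto the modes $l\ge j$, and set $H_j=\kappa D-Q_jV_yQ_j$. Note that
$Q_j$ commutes with $H_l$ whenever $l\ge j$. On $L^2_+$ we have
$S^jAS^{*j}=Q_j(H_j-\kappa j)$, so
$$
G_j:=S^je^{2i\kappa tA}S^{*j}=e^{-2ij\kappa^2t}Q_je^{2i\kappa tH_j}.
$$
Since $S^*S=I$, we have $S^k(e^{2i\kappa tA}S^*)^k=G_k\cdots G_1$. Substitute
this in \eqref{formula}, using $\la f,1\ra=\la S^kf,e^{ikx}\ra$, and move the
projections $\Pi=Q_0,Q_1,\dots,Q_k$ to the left, where they fix $e^{ikx}$. The
result is
$$
U_k(t,y)=e^{-ik^2\kappa^2t}
\big\la e^{2i\kappa tH_k}\cdots e^{2i\kappa tH_1}V_y,e^{ikx}\big\ra.
$$
For $(j-1)\kappa\le\sigma<j\kappa$, the operator $D_\omega-P_\sigma VP_\sigma$
acts as $H_j$ on the restriction $x\mapsto f(y+rx)$ of a function $f$. Hence
the first entry in the last inner product is $x\mapsto\psi(k\kappa,y+rx)$.
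Multiply by $e^{-in\cdot y}$ and integrate in $y$ to obtain \eqref{claim} for
$\sigma=k\kappa=\omega\cdot n$. For larger $\sigma$, the projection $P_\sigma$
annihilates the mode $n$, so $|\hat\psi(\sigma,n)|$ remains constant. This
proves the claim.

Set $\sigma_0=R|n|$. In what follows $C$ depends only on $\nu$, $n$ and $R$.
Derivatives in $y$ commute with $D_\omega$ and $P_\sigma$. So
$\partial^\alpha\psi$ satisfies the differential equation in \eqref{psi} with
the additional term
$$
-2it\sum_{0<\beta\le\alpha}\binom\alpha\beta
P_\sigma(\partial^\beta V)P_\sigma\partial^{\alpha-\beta}\psi.
$$
By unitarity and induction on $|\alpha|\le s$, we get
\begin{equation}\label{Hs}
\|\psi(\sigma)\|_{H^s}\le C(1+t)^s,\qquad\sigma\le\sigma_0.
\end{equation}

Define $P'_\sigma$ and $\psi'$ in the same way from $\omega'$. By Duhamel's
formula,
\begin{multline*}
\|\psi(\sigma_0)-\psi'(\sigma_0)\|\le2t\int_0^{\sigma_0}
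\Big(\|(D_\omega-D_{\omega'})\psi'\|
+\|V\|_\infty\|(P_\sigma-P'_\sigma)\psi'\|\\
+\|(P_\sigma-P'_\sigma)VP'_\sigma\psi'\|\Big)\,d\sigma.
\end{multline*}
By \eqref{Hs}, the first term in the integrand is at most
$C(1+t)^s|\omega-\omega'|$. For the others, let $f_\sigma$ denote either
$\psi'(\sigma)$ or $VP'_\sigma\psi'(\sigma)$. Then
$|\hat f_\sigma(m)|\le C(1+t)^s(1+|m|)^{-s}$. The operator $P_\sigma-P'_\sigma$
annihilates the mode $m$ unless $\sigma$ lies between $\omega\cdot m$ and
$\omega'\cdot m$. On bounding the $\ell^2$ norm by the $\ell^1$ norm, we find
$$
\int_0^{\sigma_0}\|(P_\sigma-P'_\sigma)f_\sigma\|\,d\sigma
\le C(1+t)^s|\omega-\omega'|\sum_m|m|(1+|m|)^{-s}.
$$
The sum converges because $s=\nu+2$. The proposition now follows from
\eqref{claim}, applied to both frequencies at $\sigma=\sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
As before, it suffices to show for each $N$ that \eqref{open} holds on a dense
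set. Fix a smooth profile $V$ and an integer $p>s$. We shall find profiles
satisfying \eqref{open} arbitrarily close to $V$ in $C^{p-1}$. Set
$K=(p+1)(s+1)+1$ and let $m$ tend to infinity along a sequence on which
$|\omega\cdot m|\le|m|^{-K}$. Define
$$
\omega'=\omega-\frac{\omega\cdot m}{|m|^2}\,m,\qquad
\ve_0=|m|^{-p},\qquad T=|m|^{p+1},
$$
and, for $0\le\ve\le\ve_0$, set $V_\ve(y)=V(y)+\ve\cos(m\cdot y)$. Then
$\omega'\cdot m=0$ and $|\omega-\omega'|\le|m|^{-K}$, and $V_\ve\to V$ in
$C^{p-1}$, uniformly in $\ve$. Denote by $U_\ve$ and $U'_\ve$ the solutions of
\eqref{torus} starting from $V_\ve$, with frequencies $\omega$ and $\omega'$.

Fix $n$ with $0<|n|\le N$ and set $\xi=\omega'\cdot n$. Note that
$\xi\to\omega\cdot n\ne0$. By Proposition \ref{stab}, for large $m$,
\begin{equation}\label{close}
\big|\,|\hat U_\ve(t,n)|-|\hat U'_\ve(t,n)|\,\big|\le C/|m|,
\qquad0\le t\le T,\quad0\le\ve\le\ve_0,
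\end{equation}
where $C$ does not depend on $m$.

We can compute $U'_\ve$ from $U'_0$ by \eqref{galilei}, with
$c(y)=\ve\cos(m\cdot y)$. The map $y\mapsto z=y-2tc(y)\omega'$ is a
diffeomorphism of $\T^\nu$, it has Jacobian $1$, and $c(z)=c(y)$. Hence, once
$|m|>N$,
$$
\hat U'_\ve(t,n)=\int_{\T^\nu}U'_0(t,z)e^{-in\cdot z}
e^{-2it\ve\xi\cos(m\cdot z)}\,dz.
$$
Expand the square of the modulus, average over $\ve$, and use the
Cauchy--Schwarz inequality on $\T^\nu\times\T^\nu$. Since $\|U'_0(t)\|=\|V\|$,
this gives
$$
\frac1{\ve_0}\int_0^{\ve_0}|\hat U'_\ve(t,n)|^2\,d\ve
\le\|V\|^2\,\Gamma(2t\ve_0\xi),
$$
where, with $h$ as in \eqref{h},
$$
\Gamma(a)^2=\int_{\T^2}h\big(a(\cos\theta-\cos\theta')\big)^2\,d\theta\,d\theta'.
$$
Now $\Gamma\le1$, and $\Gamma(a)\to0$ as $|a|\to\infty$. Since
$T\ve_0=|m|\to\infty$, we deduce that
$$
\frac1{\ve_0}\int_0^{\ve_0}\frac1T\int_0^T|\hat U'_\ve(t,n)|^2\,dt\,d\ve\to0.
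$$
By \eqref{close}, the same is true of $U_\ve$. On summing over $n$, we see
that, for all large $m$ in our sequence, there is an $\ve\in[0,\ve_0]$ for
which $V_\ve$ satisfies \eqref{open}.
\end{proof}

Theorems \ref{anyfreq} and \ref{liouville} show that a general theorem of
almost periodicity for \eqref{BO} would need both a condition on the frequency
and regularity of the profile in the directions transverse to $\omega$. Our
arguments do not decide the case of a smooth profile with a given Diophantine
frequency. Also, the failure we have proved concerns the solution as a function
on the whole line, and its spatial Fourier coefficients. We have not determined
whether $t\mapsto u(t,x)$ can be almost periodic at a fixed point $x$ when $u$
dephases.

\end{document}
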